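\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\slice}{sl}
\newcommand{\bs}{{\mathfrak B}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\To}{{\mathcal{TO}}_n}
\newcommand{\Fe}{F_{\Ee}}
\newcommand{\Bfe}{\Bb(\Fe)}
\newcommand{\Wb}{\Ww_\beta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rankone}[2]{#1\otimes\overline{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

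\title{States of Toeplitz-Cuntz algebras by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fowler's theorem that the positive linear functionals
on a Toeplitz-Cuntz algebra $\To$, $1\le n\le\infty$, correspond to the positive
locally trace-class operator matrices on Fock space which dominate their
slices. The main step reduces to the fact that a sequence of nonnegative
numbers cannot decrease by a fixed positive amount forever. No dilation theory
and no auxiliary Hilbert space is needed.
\end{abstract}
\maketitle

\section*{Introduction}

For $1\le n\le\infty$, the \emph{Toeplitz-Cuntz algebra} $\To$ is the universal
unital $C^*$-algebra on $n$ generators $v_i$ with $v_j^*v_i=\delta_{ij}1$; for
$n=\infty$ it is the Cuntz algebra $\Oo_\infty$ (\cite{cun}). A state $\rho$ of
$\To$ is determined by its moments $\rho(v_\mu v_\nu^*)$, where $v_\mu$ and
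$v_\nu$ are words in the generators, and one would like to know which families
of numbers occur as moments. Fowler answered this question in
\cite[Theorems~1.9 and~1.15]{fow} by adapting Arveson's work on continuous
product systems (\cite{arv}). The moments are exactly the matrix entries of the
normalized decreasing locally normal positive functionals $\omega$ on the
algebra $\bs$ of operators of bounded support on Fock space.

The difficulty is to pass from $\omega$ to $\rho$. There is a natural
candidate $\omega\circ\delta$, where $\delta$ is a difference operator, but it
is only densely defined and is not visibly positive or bounded. Fowler inverts
$\delta$ on $\bs$ and shows that the range of the inverse is an algebra. He
then obtains positivity from the positive definiteness of the powers of a
contraction on a Hilbert space built from $\omega$, and boundedness from an
estimate of spectral radius type. When $n=\infty$, his proof of the converse
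takes a further argument with Fourier transforms.

A second route goes through row contractions. One realizes the moments as
inner products in a new Hilbert space, defines a row contraction there, and
applies either the dilation theorem of Frazho, Bunce and Popescu
(\cite{fra,bun,pop1}) or Popescu's Poisson transform (\cite{pop2},
\cite[Theorem~2.1]{pop3}). Bratteli, Jorgensen, Kishimoto and Werner describe
the states of $\Oo_n$, $n<\infty$, in this way, and also construct the dilation
directly (\cite[Theorem~2.1 and Remark~5.2]{bjkw}). Tian applies the dilation
theorem to kernels satisfying the same inequality as Fowler's (\cite{tian}).
Recently Brothier and Evans have given a very short construction of the
dilation for $\Oo_n$ from a $2\times2$ unitary matrix; they reach $\To$ by
adjoining a generator and $\Oo_\infty$ by an inductive limit (\cite{be}).

In this paper we show that none of these constructions is needed. Our main step
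is Proposition~\ref{prop:main}. We compress a positive operator $A$ to the
levels $0,\dots,k$ of Fock space and apply $\omega$, obtaining numbers
$a_k\ge0$. If $\delta(A)\in\bs$, the hypothesis that $\omega$ is decreasing
gives at once
\[
a_k-a_{k-1}\le\omega(\delta(A))
\]
for all large $k$, and so $\omega(\delta(A))\ge0$. Here $A$ need only be
positive as an operator; it need not be a square in some dense subalgebra.
Boundedness therefore comes with positivity. Fowler's theorem follows as
Theorem~\ref{theorem:main}, with one proof for finite and infinite $n$, and
Theorem~\ref{theorem:matrices} is its version for density matrices. Beyond the
elementary theory of $C^*$-algebras we use only the description of normal
functionals by trace-class operators.

The setting, the notation, the formula for $\rho$ and the use of density
operators in the converse are all taken from \cite{fow}, although no result of
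that paper is assumed. Our contribution is the proof of
Proposition~\ref{prop:main}, which we have not seen elsewhere. Its classical
ancestor is the proof of Herglotz' theorem by Fej\'er means
(\cite[Chapter~I, \S7]{kat}); see Remark~\ref{remark:fejer}.

\section{States of $\To$}

\subsection*{Fock Space}
Write $\Ww$ for the set of finite words in the indices of the generators. For
$\mu=i_1\dotsm i_k\in\Ww$ put $\abs\mu:=k$ and $v_\mu:=v_{i_1}\dotsm v_{i_k}$,
with $v_\emptyset:=1$. The defining relations show that
\[
\Aa:=\operatorname{span}\{\,v_\mu v_\nu^*:\mu,\nu\in\Ww\,\}
\]
is a dense unital ${}^*$-subalgebra of $\To$.

The closed span $\Ee$ of the generators is a Hilbert space with orthonormal
basis $\{v_i\}$. Full Fock space $\Fe=\bigoplus_{k\ge0}\Ee_k$, where
$\Ee_k=\Ee^{\otimes k}$, thus has an orthonormal basis indexed by $\Ww$, and we
denote this basis by $\{v_\mu\}$ as well. A \emph{polynomial} is a finite sum
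$f=\sum c_\mu v_\mu$; it can be read as a vector in $\Fe$ or as an element of
$\To$. Inner products are linear in the first variable, and $\rankone fg$ is
the operator $h\mapsto\ip hg f$.

The formulas $l(v_i)v_\mu:=v_{i\mu}$ and $r(v_i)v_\mu:=v_{\mu i}$ define two
families of isometries with orthogonal ranges on $\Fe$. The first gives the
\emph{Fock representation} $l$ of $\To$. The second gives a normal
${}^*$-endomorphism $\beta$ of $\Bfe$ and a difference operator $\delta$:
\[
\beta(A):=\sum_{i=1}^n r(v_i)Ar(v_i)^*,\qquad \delta(A):=A-\beta(A),
\]
the sum being taken in the strong operator topology.

The operator $l(v_\mu v_\nu^*)$ sends $v_{\nu\gamma}$ to $v_{\mu\gamma}$ for
every word $\gamma$, and annihilates the other basis vectors. Its image under
$\beta$ has the same description with $\gamma$ restricted to nonempty words.
Subtracting,
\begin{equation}\label{eq:delta}
\delta(l(v_\mu v_\nu^*))=\rankone{v_\mu}{v_\nu},\qquad\mu,\nu\in\Ww.
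\end{equation}

\subsection*{Truncation}
Let $P_k$ be the projection onto $\Ee_0\oplus\dots\oplus\Ee_k$, and let
$P_{-1}:=0$. Put $\bs_k:=P_k\Bfe P_k$ and $\bs:=\bigcup_k\bs_k$; the elements
of $\bs$ are said to have \emph{bounded support}. As $r(v_i)$ lengthens each
word by one letter, $P_kr(v_i)=r(v_i)P_{k-1}$, and therefore
\begin{equation}\label{eq:shift}
P_k\beta(A)P_k=\beta(P_{k-1}AP_{k-1}),\qquad A\in\Bfe,\ k\ge0.
\end{equation}
In particular $\beta(\bs_k)\subseteq\bs_{k+1}$.

\begin{definition}
A linear functional $\omega$ on $\bs$ is \emph{positive} if $\omega(B)\ge0$ for
every positive operator $B\in\bs$, and \emph{decreasing} if
$\omega-\omega\circ\beta$ is positive.
\end{definition}

\begin{prop}\label{prop:main}
Let $\omega$ be a decreasing positive linear functional on $\bs$. If
$A\in\Bfe$ is positive and $\delta(A)\in\bs$, then $\omega(\delta(A))\ge0$.
\end{prop}

\begin{proof}
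Put $a_k:=\omega(P_kAP_k)\ge0$. By \eqref{eq:shift}, and because $\omega$ is
decreasing,
\begin{equation}\label{eq:main}
\omega(P_k\delta(A)P_k)=a_k-\omega(\beta(P_{k-1}AP_{k-1}))\ge a_k-a_{k-1}.
\end{equation}
For all large $k$ the left side equals $\omega(\delta(A))$. If this real number
were negative, $a_k$ would tend to $-\infty$.
\end{proof}

\subsection*{Locally Normal Functionals}

\begin{definition}
We call a linear functional on $\bs$ \emph{locally normal} when it is normal on
every $\bs_k$. The decreasing locally normal positive linear functionals form
a cone $\Wb$, in which $\omega_1\le\omega_2$ means that
$\omega_2-\omega_1\in\Wb$.
\end{definition}

\begin{lemma}\label{lemma:normal}
A locally normal linear functional $\omega$ is determined by the numbers
$\omega(\rankone{v_\mu}{v_\nu})$, and it is positive if
$\omega(\rankone ff)\ge0$ for every polynomial $f$. The functional
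$\omega\circ\beta$ is again locally normal, and for polynomials $f$ and $g$
\begin{equation}\label{eq:beta}
\omega\circ\beta(\rankone fg)=\sum_{i=1}^n\omega(\rankone{fv_i}{gv_i}).
\end{equation}
\end{lemma}

\begin{proof}
On $\bs_k$ we have $\omega=\tr(T_k\,\cdot\,)$ for a unique trace-class operator
$T_k\in\bs_k$, and $\omega(\rankone fg)=\ip{T_kf}g$ for $f,g\in P_k\Fe$. The
first sentence follows, since the polynomials in $P_k\Fe$ are dense in it. The
second holds because $\beta:\bs_k\to\bs_{k+1}$ is normal and the series which
defines it converges $\sigma$-weakly in $\bs_{k+1}$.
\end{proof}

We can now prove \cite[Theorem~1.9]{fow}.

\begin{theorem}[Fowler]\label{theorem:main}
Let $1\le n\le\infty$. Every $\omega\in\Wb$ determines exactly one positive
linear functional $\rho$ on $\To$ with
\begin{equation}\label{eq:moments}
\rho(v_\mu v_\nu^*)=\omega(\rankone{v_\mu}{v_\nu}),\qquad\mu,\nu\in\Ww,
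\end{equation}
and $\omega\mapsto\rho$ is an affine order isomorphism from $\Wb$ onto the cone
of all positive linear functionals on $\To$.
\end{theorem}

\begin{proof}
Let $\omega\in\Wb$. By \eqref{eq:delta}, $\delta\circ l$ maps $\Aa$ into $\bs$,
and $\rho:=\omega\circ\delta\circ l$ is a linear functional on $\Aa$ satisfying
\eqref{eq:moments}. By Proposition~\ref{prop:main}, $\rho$ is nonnegative on
every element of $\Aa$ which is positive in $\To$. Applying this to
$\norm x1\pm x$ gives $\abs{\rho(x)}\le\rho(1)\norm x$ for self-adjoint
$x\in\Aa$. Hence $\rho$ is bounded and extends continuously to $\To$, and the
inequality $\rho(x^*x)\ge0$ passes from $\Aa$ to its closure. Uniqueness of
$\rho$ follows from the density of $\Aa$, and injectivity of
$\omega\mapsto\rho$ from Lemma~\ref{lemma:normal}.

Conversely, let $\rho$ be a positive linear functional on $\To$. The
projections $v_\mu v_\mu^*$ belonging to words of a given length are mutually
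orthogonal. This and the Schwarz inequality give
\[
\sum_{\abs\mu\le k}\rho(v_\mu v_\mu^*)\le(k+1)\rho(1),\qquad
\abs{\rho(v_\mu v_\nu^*)}^2\le\rho(v_\mu v_\mu^*)\rho(v_\nu v_\nu^*).
\]
Thus the matrix entries $\ip{T_kv_\mu}{v_\nu}:=\rho(v_\mu v_\nu^*)$,
$\abs\mu,\abs\nu\le k$, are square summable and define an operator
$T_k\in\bs_k$. It is positive, since $\ip{T_kf}f=\rho(ff^*)$ for polynomials
$f\in P_k\Fe$, and its trace is finite by the first inequality. As
$T_k=P_kT_{k+1}P_k$, the functionals $\tr(T_k\,\cdot\,)$ on $\bs_k$ fit
together to form a locally normal positive functional $\omega$ on $\bs$ which
satisfies \eqref{eq:moments}. For each polynomial $f$, \eqref{eq:beta} gives
\[
(\omega-\omega\circ\beta)(\rankone ff)
=\rho(ff^*)-\sum_{i=1}^n\rho(fv_iv_i^*f^*)\ge0,
\]
because every finite partial sum of $\sum v_iv_i^*$ is at most $1$. By
Lemma~\ref{lemma:normal}, $\omega-\omega\circ\beta$ is positive, so
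$\omega\in\Wb$.

The map $\omega\mapsto\rho$ is therefore a bijection of cones, and by
\eqref{eq:moments} it is additive and positively homogeneous. In each cone,
one element dominates another exactly when it is the sum of that element and a
member of the cone. Hence the map and its inverse preserve order.
\end{proof}

\subsection*{Density Matrices}
An operator matrix $\Omega=(\Omega_{ij})_{i,j\ge0}$, with
$\Omega_{ij}\in\Bb(\Ee_j,\Ee_i)$, is called \emph{positive} if all its corners
$T_k:=(\Omega_{ij})_{i,j\le k}\in\bs_k$ are positive, and \emph{locally
trace-class} if they are all trace-class. Setting $\omega=\tr(T_k\,\cdot\,)$ on
$\bs_k$ gives a linear bijection between locally trace-class matrices and
locally normal functionals, under which the two notions of positivity agree.
One calls $\Omega$ the \emph{density matrix} of $\omega$. Its \emph{slice}
$\slice\Omega$ is the partial trace over the last letter:
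\[
\ip{(\slice\Omega)v_\mu}{v_\nu}:=\sum_{i=1}^n\ip{\Omega v_{\mu i}}{v_{\nu i}}.
\]
By \eqref{eq:beta} the series converges and $\slice\Omega$ is the density
matrix of $\omega\circ\beta$. This yields \cite[Theorem~1.15]{fow}.

\begin{theorem}[Fowler]\label{theorem:matrices}
Let $1\le n\le\infty$, and give the cone of positive locally trace-class
matrices $\Omega$ with $\slice\Omega\le\Omega$ the order which it induces on
itself. The equations
\[
\rho(v_\mu v_\nu^*)=\ip{\Omega v_\mu}{v_\nu},\qquad\mu,\nu\in\Ww,
\]
define an affine order isomorphism $\Omega\mapsto\rho$ from this cone onto the
cone of positive linear functionals on $\To$.
\end{theorem}

\begin{proof}
If $\omega$ has density matrix $\Omega$, then $\omega-\omega\circ\beta$ has
density matrix $\Omega-\slice\Omega$. The matrices in the statement are thus
the density matrices of the elements of $\Wb$. Since
$\omega(\rankone{v_\mu}{v_\nu})=\ip{\Omega v_\mu}{v_\nu}$,
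Theorem~\ref{theorem:main} applies.
\end{proof}

\begin{remark}\label{remark:fejer}
Let $\omega$ and $\rho$ be as in Theorem~\ref{theorem:main}. Inequality
\eqref{eq:main} holds for every positive $A\in\Bfe$ and every $k\ge0$, with
$a_{-1}=0$, and its right side telescopes. Hence the averages
\[
\rho_m(x):=\frac1m\sum_{k=0}^{m-1}\omega\bigl(P_k\delta(l(x))P_k\bigr),
\qquad x\in\To,
\]
are positive functionals. By \eqref{eq:delta},
\[
\rho_m(v_\mu v_\nu^*)
=\Bigl(1-\frac{\max\{\abs\mu,\abs\nu\}}m\Bigr)\rho(v_\mu v_\nu^*),
\qquad\abs\mu,\abs\nu\le m,
\]
so $\norm{\rho_m}=\rho(1)$ and $\rho_m\to\rho$ in the weak${}^*$ topology. When
$n=1$ and $\slice\Omega=\Omega$, the matrix $\Omega$ is the Toeplitz matrix of
a positive definite sequence, and the factors multiplying $\rho(v_1^j)$ are
Fej\'er's.

Each $\rho_m$ vanishes on the kernel of $l$, and hence so does every positive
functional on $\To$. Thus the faithfulness of the Fock representation
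(\cite{evans}), which is used in \cite{fow}, is here a consequence of the
proof.
\end{remark}

\begin{thebibliography}{20}

\bibitem{arv} W. Arveson, \emph{Continuous analogues of Fock space IV:
essential states}, Acta Math. \textbf{164} (1990), 265--300.

\bibitem{bjkw} O. Bratteli, P.E.T. Jorgensen, A. Kishimoto and R.F. Werner,
\emph{Pure states on $\Oo_d$}, J. Operator Theory \textbf{43} (2000), 97--143.

\bibitem{be} A. Brothier and D.E. Evans, \emph{Representations of the infinite
Cuntz algebra}, preprint, 2026, arXiv:2610.08094.

\bibitem{bun} J.W. Bunce, \emph{Models for $n$-tuples of noncommuting
operators}, J. Funct. Anal. \textbf{57} (1984), 21--30.

\bibitem{cun} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{evans} D.E. Evans, \emph{On $O_n$}, Publ. RIMS, Kyoto Univ.
\textbf{16} (1980), 915--927.

\bibitem{fow} N.J. Fowler, \emph{States of Toeplitz-Cuntz algebras},
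J. Operator Theory \textbf{42} (1999), 121--144. Statement numbers refer to
arXiv:funct-an/9702019.

\bibitem{fra} A.E. Frazho, \emph{Models for noncommuting operators},
J. Funct. Anal. \textbf{48} (1982), 1--11.

\bibitem{kat} Y. Katznelson, \emph{An introduction to harmonic analysis},
3rd ed., Cambridge Univ. Press, Cambridge, 2004.

\bibitem{pop1} G. Popescu, \emph{Isometric dilations for infinite sequences of
noncommuting operators}, Trans. Amer. Math. Soc. \textbf{316} (1989), 523--536.

\bibitem{pop2} \bysame, \emph{Poisson transforms on some $C^*$-algebras
generated by isometries}, J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{pop3} \bysame, \emph{Similarity and ergodic theory of positive linear
maps}, J. Reine Angew. Math. \textbf{561} (2003), 87--129.

\bibitem{tian} J. Tian, \emph{Moment kernels, nested defects, and Cuntz
dilations}, preprint, 2025, arXiv:2509.06309.

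\end{thebibliography}
\end{document}
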